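\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{known}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

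\title[Mirror symmetry for complete toric varieties]{Finite Covers, Signatures, and Homological Mirror Symmetry for Complete Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid embedded the derived category of a smooth projective toric variety in the Fukaya category of its mirror Laurent polynomial. We extend this to all smooth complete toric varieties, provided that the mirror is pulled back along $z\mapsto z^\ell$ for a large $\ell$ and sheaves are taken equivariantly. We then prove that the cover cannot be omitted: in every large even dimension there is a smooth complete toric variety whose derived category does not embed in the Fukaya category of its mirror.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Landau--Ginzburg mirror \cite{HV} of a complete toric variety $X$ of dimension $n$ over $\bC$ is the Laurent polynomial
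\[ W=\sum_\alpha c_\alpha z^\alpha \colon (\bC^*)^n\to\bC , \]
where $\alpha$ runs over the primitive generators of the rays of the fan and the coefficients are generic. When $X$ is Fano, Kontsevich's homological mirror symmetry (HMS) conjecture identifies $D^b\Coh(X)$ with the Fukaya category of $W$. Without the Fano condition the Fukaya category can be strictly larger, as Auroux, Katzarkov and Orlov \cite{AKO} found for Hirzebruch surfaces. Abouzaid showed that an embedding survives.

\begin{known}[Abouzaid \cite{Ab}]
If $X$ is smooth and projective, then the DG category of line bundles on $X$, and hence $D^b\Coh(X)$, embeds fully faithfully in the derived Fukaya category of $W$.
\end{known}

The projective case is now well understood. Fang, Liu, Treumann and Zaslow \cite{FLTZ} attached a singular Legendrian to a fan. The theorems of Kuwagaki \cite{Ku} and of Ganatra, Pardon and Shende \cite{GPS} identify the Fukaya category stopped at this Legendrian with the derived category of the toric variety or orbifold. For a projective toric orbifold with nef anticanonical class, Gammage and Shende \cite{GS} and Zhou \cite{Zh} showed that the Legendrian is a skeleton of a fibre of $W$. Every smooth projective toric variety is linked to such an orbifold by birational modifications which enlarge the derived category \cite{Ka1,BDFKK}. Together these results recover the embedding and describe its orthogonal. Floer-theoretic treatments closer to the original one appear in \cite{Han,BHH}.

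The results of \cite{Ku,GPS} apply to non-projective fans as well. However, the comparison of the Legendrian with a Laurent polynomial uses a tropical degeneration, and hence an ample divisor, as does Abouzaid's proof. Since the definition of $W$ involves no ample divisor, one is led to ask the following.

\begin{question}
Does Abouzaid's theorem hold for every smooth complete toric variety?
\end{question}

We shall see that the answer is yes on all sufficiently large standard covers of the mirror, and no on the mirror itself.

\subsubsection*{Statement of results}
We write $\Fuk(W)$ for the split-closed derived Fukaya category of $(\bC^*)^n$, partially wrapped with a stop at a fibre of $W$; see Section \ref{sec:fuk}. Let $P$ be the Newton polytope of $W$, and let $\Vol(P)=n!\vol(P)$. For $\ell\geq 1$ set
\[ W_\ell(z_1,\dots,z_n)=W(z_1^\ell,\dots,z_n^\ell), \]
and let $G_\ell$ be the $\ell$-torsion subgroup of the torus acting on $X$. Then $W_\ell$ is the mirror of the quotient stack $[X/G_\ell]$, whose sheaves are the $G_\ell$-equivariant sheaves on $X$.

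\begin{thm}\label{main}
Let $X$ be a smooth complete toric variety, or more generally a complete toric orbifold. There is an $\ell_0$ such that for every $\ell\geq\ell_0$ there is a fully faithful $A_\infty$ functor
\[ D^b\Coh([X/G_\ell])\to \Fuk(W_\ell). \]
Its image is admissible, and the orthogonal is generated by an exceptional collection of length $\ell^n(\Vol(P)-\rk K_0(X))$. The functor is an equivalence if and only if $-K_X$ is nef. If $X$ is projective, one may take $\ell_0=1$.
\end{thm}

The last sentence is the known case recalled above. The proof also gives the following.

\begin{cor}\label{cor:main}
Let $X$ be any complete toric variety and let $\ell$ be sufficiently large. The category of $G_\ell$-equivariant perfect complexes on $X$ embeds fully faithfully in $\Fuk(W_\ell)$. If $X$ is smooth, this category has a full exceptional collection.
\end{cor}

Most of the paper is devoted to showing that the cover is needed.

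\begin{thm}\label{counter}
For every sufficiently large even $n$ there is a smooth complete toric variety $X$ of dimension $n$ such that no homomorphism $K_0(X)\to K_0(\Fuk(W))$ preserves the Euler pairing. In particular, no full subcategory of $\Fuk(W)$ is quasi-equivalent to the DG category of line bundles on $X$.
\end{thm}

The obstruction has an elementary statement. An embedding forces both $\sum_{i\text{ even}}b_{2i}(X)$ and $\sum_{i\text{ odd}}b_{2i}(X)$ to be at most the corresponding sums of coefficients of the Ehrhart $h^*$-polynomial of $P$. Our varieties violate one of these two inequalities. They therefore also show that Stanley's monotonicity theorem \cite{St} fails for a unimodularly triangulated star-shaped ball inside its convex hull.

\begin{rem}
We use the partially wrapped model of the Fukaya category throughout, and we do not compare it with the pre-category of \cite{Ab}. Our counterexamples have enormous dimension, and their anticanonical classes are not nef. We do not know whether $\ell=1$ always works in low or odd dimensions, or when $-K_X$ is nef. The last question amounts to asking whether a non-projective toric crepant resolution of a toric Fano variety is derived equivalent to the projective crepant orbifold resolutions.
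\end{rem}

Theorem \ref{counter} can be read as a failure of the DK hypothesis, that a larger canonical divisor should give a larger derived category, for a non-projective toric variety and a projective toric orbifold. Zhang and Zhang \cite{ZZ} have recently found non-toric projective counterexamples to that hypothesis, detected by congruences for the Euler pairing. The signature of the symmetrised Euler pairing was used to obstruct embeddings by Belmans and Raedschelders \cite{BR}. Our Hermitian version is modelled on the relation between Tristram--Levine signatures and semicontinuity of the spectrum, as in Borodzik and N\'emethi \cite{BN}. The polyhedral input is a higher-dimensional relative of Sch\"onhardt's non-triangulable polyhedron \cite{Sch}. The second assertion of Corollary \ref{cor:main} should be compared with \cite{BO}, where the whole torus takes the place of $G_\ell$.

\section{Outline and discussion of the proofs}

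A complete simplicial fan with chosen generators determines a star-shaped polyhedron $\Delta$, the union of the simplices spanned by the origin and the generators of a cone. Its convex hull is $P$. Theorem \ref{main} is proved in two steps.
\begin{enumerate}
\item Chow's lemma refines the fan to a projective one. If the new generators are placed on $\partial\Delta$, the refinement is crepant and does not change the derived category. These generators need not be lattice points, and passing to $[X/G_\ell]$ refines the lattice so that they are.
\item Once the fan is projective, a sequence of wall-crossings inflates $\Delta$ to $P$. Each of them enlarges the derived category, and the final category is the Fukaya category.
\end{enumerate}
For Theorem \ref{counter} we need a smooth fan for which the region $P\setminus\Delta$ is far from being a union of lattice simplices.
\begin{enumerate}
\item In Section \ref{sec:sign} we show that an embedding implies $|\theta(-1)|\leq\theta(1)$, where $\theta$ is the difference of the $h^*$-polynomials of $P$ and $\Delta$.
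\item In Section \ref{sec:mixed} we pack mixed cells into a Minkowski sum $aL+bK$ of two simplices in $\bR^d$. The volume left over is approximately proportional to $a^d+b^d-(a-b)^d$. This polynomial equals $2$ at $(1,1)$ and $2-2^d$ at $(1,-1)$.
\item In Section \ref{sec:counter} we let $a$ and $b$ be piecewise linear functions on the fan of a base, and obtain a smooth toric variety fibred over that base. The base is essentially $\bP^k\times\bP^k$. In suitable units, $\theta(1)$ is then about $k^2$ times the value at $(1,1)$, while $\theta(-1)$ is about the average of the two values. Since $k^2$ can be much smaller than $2^d$, the inequality fails.
\item Passing to the convex hull creates an error, because $a$ and $b$ are not concave. To make it negligible, we replace $\bP^k$ by a bundle over $\bP^k$ whose fibre comes from a very asymmetric reflexive simplex.
\end{enumerate}
Appendix \ref{ap:semistable} provides the refinement needed for smoothness, and Appendix \ref{ap:sylvester} treats the reflexive simplex.

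\section{General framework}

\subsection{Stacky fans}
Let $N$ be a lattice of rank $n$. A {\bf stacky fan} $\Sigma$ is a complete simplicial fan in $N_\bR$ with a non-zero lattice vector, the {\bf generator}, chosen on each ray. It defines a complete toric orbifold $X_\Sigma$ \cite{BCS}, whose mirror has one monomial for each generator. We put $D(\Sigma)=D^b\Coh(X_\Sigma)$. We call $\Sigma$ {\bf smooth} if the generators of each maximal cone form a basis of $N$; then $X_\Sigma$ is a smooth variety.

Let $\psi_\Sigma$ be the function which is linear on each cone and equal to $1$ at the generators, and let $\Delta_\Sigma=\{\psi_\Sigma\leq1\}$. The anticanonical class is nef exactly when $\Delta_\Sigma$ is convex. If $\Delta$ is $\Delta_\Sigma$ or an $n$-dimensional lattice polytope, its $h^*$-polynomial is
\[ h_\Delta(t)=(1-t)^{n+1}\sum_{j\geq0}\#(j\Delta\cap N)\,t^j . \]
We abbreviate $h_{\Delta_\Sigma}$ to $h_\Sigma$, so that
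\begin{equation}\label{eq:h}
h_\Sigma(t)=(1-t)^n\sum_{v\in N}t^{\lceil\psi_\Sigma(v)\rceil}.
\end{equation}
For smooth $\Sigma$ this is $\sum_i b_{2i}(X_\Sigma)t^i$. The group $K_0(X_\Sigma)$ is generated by line bundles and has rank $h_\Sigma(1)=\Vol(\Delta_\Sigma)$ \cite{BH}. Stanley's theorem \cite{St} says that $h_P\leq h_Q$ coefficientwise for lattice polytopes $P\subset Q$.

\subsection{Wall-crossing}
Two stacky fans differ by an {\bf elementary modification} if they have the same generators on their common rays, and their coarse toric varieties are related by a toric divisorial contraction or by two small projective toric contractions of relative Picard number one onto the same variety.

\begin{thm}[Kawamata \cite{Ka1}, {\cite[Theorem 1]{Ka3}}]\label{kawamata}
\leavevmode
\begin{enumerate}
\item If $\Sigma$ is projective, then $D(\Sigma)$ has a full exceptional collection.
\item Suppose that $\Sigma$ and $\Sigma'$, not necessarily projective, differ by an elementary modification, and that $\psi_\Sigma\geq\psi_{\Sigma'}$. There is a fully faithful Fourier--Mukai functor $D(\Sigma)\to D(\Sigma')$ with admissible image. It is an equivalence if $\psi_\Sigma=\psi_{\Sigma'}$. If both fans are projective, the orthogonal is generated by an exceptional collection.
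\end{enumerate}
\end{thm}

Kawamata states the hypothesis in terms of log canonical divisors; $\psi_\Sigma$ is the log discrepancy function of the corresponding pair. He decomposes the orthogonal into derived categories of toric orbifolds whose coarse spaces are closed toric subvarieties, so the last sentence of (2) follows from (1). Being of Fourier--Mukai type, the functors lift to DG enhancements.

We produce chains of modifications in the usual way. Let $\cA\subset N$ be a finite set of non-zero vectors on distinct rays which positively spans $N_\bR$. Let $\Xi$ be either a complete fan whose rays are spanned by elements of $\cA$, or the single cone $N_\bR$. Given heights $H\colon\cA\to(0,\infty)$, define on each cone $\tau$ of $\Xi$
\begin{equation}\label{eq:heights}
f_H(v)=\min\Big\{\sum_{\alpha\in\cA\cap\tau}v_\alpha H(\alpha)\ :\ v=\sum_{\alpha\in\cA\cap\tau}v_\alpha\alpha,\ v_\alpha\geq0\Big\}.
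\end{equation}
Each circuit, that is, each minimal relation $\sum m_\alpha\alpha=0$, defines a hyperplane $\sum m_\alpha H(\alpha)=0$. These hyperplanes cut the space of heights into chambers. For $H$ in a chamber the minimum is attained uniquely, and the supports of the minimisers span the cones of a stacky fan $\Sigma_H$ refining $\Xi$.

Every stacky fan with generators in $\cA$ which has a positive piecewise linear function, strictly convex on each cone of $\Xi$, arises in this way. Indeed, it suffices to perturb the values at the generators and to give large heights to the unused elements of $\cA$.

\begin{lem}\label{wall}
The fans associated to adjacent chambers are equal or differ by an elementary modification.
\end{lem}
\begin{proof}
Let $Z$ be the support of the circuit defining the wall. On a single cone of $\Xi$ we have a wall-crossing in the secondary fan \cite[Section 15.3]{CLS}. It retriangulates certain cones $\cone(Z\cup Z')$, exchanging the simplicial cones which omit an $\alpha\in Z$ with $m_\alpha>0$ for those which omit one with $m_\alpha<0$. Formula \eqref{eq:heights} is compatible with passing to faces of $\tau$, so these changes agree on common faces. Hence both fans are projective over the subdivision of $\Xi$ given by a generic point of the wall, and the classes of all contracted curves are proportional to $(m_\alpha)$.
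\end{proof}

\begin{cor}\label{crepant}
Let $\Sigma$ and $\Sigma'$ be stacky fans which refine a complete fan $\Xi$ and are projective over it. If $\psi_\Sigma=\psi_{\Sigma'}$ and this function is linear on each cone of $\Xi$, then $D(\Sigma)\cong D(\Sigma')$.
\end{cor}
\begin{proof}
Let $\cA$ consist of the generators of both fans, and join the two chambers by a sequence of adjacent ones. Each intermediate fan refines $\Xi$ and has its generators on $\{\psi_\Sigma=1\}$, so it has the same function $\psi$. Apply Lemma \ref{wall} and Theorem \ref{kawamata}.
\end{proof}

\subsection{The Fukaya category of a Laurent polynomial}\label{sec:fuk}
Let $W$ be a generic Laurent polynomial whose Newton polytope $P$ contains the origin in its interior. Choose a projective stacky fan $\Sigma_P$ with $\Delta_{\Sigma_P}=P$; one is obtained from a regular star triangulation of $P$. Using the associated tropical degeneration, \cite{GS,Zh} realise a general fibre of $W$ as a Liouville hypersurface at infinity in $(\bC^*)^n\cong T^*T^n$. As in \cite[Section 2]{GS}, $\Fuk(W)$ is the category of perfect modules over the wrapped Fukaya category stopped at this hypersurface. The following is the only symplectic input that we use.

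\begin{thm}[\cite{Ku,GPS,GS,Zh}]\label{hms}
There is an $A_\infty$ quasi-equivalence $\Fuk(W)\cong D(\Sigma_P)$.
\end{thm}

By Corollary \ref{crepant}, applied to the fan over the faces of $P$, this category does not depend on the choice of $\Sigma_P$.

\subsection{The signature of the Euler pairing}\label{sec:sign}
For a polynomial $h$, let $h^\pm=\frac12(h(1)\pm h(-1))$ be the sums of its even and of its odd coefficients.

\begin{prop}\label{signature}
Let $\Sigma$ and $\Sigma'$ be stacky fans of dimension $n$, with $\Sigma$ smooth. If some homomorphism $K_0(X_\Sigma)\to K_0(X_{\Sigma'})$ preserves the Euler pairing, then $h^+_\Sigma\leq h^+_{\Sigma'}$ and $h^-_\Sigma\leq h^-_{\Sigma'}$.
\end{prop}
\begin{proof}
Choose an integer $D$ such that $D\psi_{\Sigma'}$ is integral on the lattice, fix $0<s<1/D$, and put $\lambda=i^{-n}e^{\pi i(s-1/2)}$. Extend the Euler pairing $\chi$ to $K_0\otimes\bC$, antilinearly in the first variable, and consider the Hermitian form
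\[ q(x)=\operatorname{Re}\big(\lambda\,\chi(x,x)\big). \]
Let $n^\pm$ be the largest dimension of a subspace on which $\pm q$ is positive definite. A homomorphism as in the statement gives $n^\pm(\Sigma)\leq n^\pm(\Sigma')$. It therefore suffices to prove that $n^\pm\leq h^\pm$ for both fans, with equality for $\Sigma$.

Consider either fan, and write $\psi$ for its function. A function $c$ which is linear on cones and integral on generators defines an equivariant line bundle $\cL_c=\cO(-\sum c(\alpha)D_\alpha)$. Let $\chi_\xi(\cL_c,\cL_{c'})$ be the character of $\sum_j(-1)^jH^j(\cL_{c'-c})$ at $\exp(2\pi i\xi)$, for $\xi\in N_\bR$. It is continuous in $\xi$ and equals $\chi(\cL_c,\cL_{c'})$ at $\xi=0$.

Take $\xi$ generic. Let $\operatorname{Box}(\xi)$ be the set of points of $\xi+N$ of the form $v=\sum_{\alpha\in\sigma}v_\alpha\alpha$, where $\sigma$ is a maximal cone and $0<v_\alpha<1$. If $N_\sigma$ is the lattice spanned by the generators of $\sigma$, the localisation formula reads
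\begin{equation}\label{eq:local}
\chi_\xi(\cO,\cL_c)=\sum_{v\in\operatorname{Box}(\xi)}\frac{e^{2\pi ic(v)}}{[N:N_\sigma]\prod_{\alpha\in\sigma}(1-e^{2\pi iv_\alpha})}.
\end{equation}
Indeed, in the \v{C}ech complex of the affine toric cover, the formal character of a non-maximal cone is annihilated by a non-zero Laurent polynomial. The Euler characteristic is thus the sum, over maximal $\sigma$, of the rational generating functions of $\{m\in N^\vee:\langle m,\alpha\rangle\geq c(\alpha)\text{ for }\alpha\in\sigma\}$. Summing the geometric series over $N_\sigma^\vee$ and averaging over $N/N_\sigma$ gives \eqref{eq:local}.

Since $(1-e^{2\pi iy})^{-1}=ie^{-\pi iy}/(2\sin\pi y)$, a formal combination $x=\sum x_c\cL_c$ satisfies
\begin{equation}\label{eq:diagonal}
\operatorname{Re}\big(\lambda\,\chi_\xi(x,x)\big)=\sum_{v\in\operatorname{Box}(\xi)}w_v\,\sin\big(\pi(s-\psi(v))\big)\,\Big|\sum_cx_ce^{2\pi ic(v)}\Big|^2
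\end{equation}
with $w_v>0$. Now let $\xi$ be small. Because $\psi$ is Lipschitz and $0<s<1/D$, for every $v\in\xi+N$ the number $\psi(v)-s$ is not an integer and has the same ceiling as $\psi(v-\xi)$. Each point of $\xi+N$ is uniquely the sum of a point of $\operatorname{Box}(\xi)$ and a non-negative integral combination of the generators of its cone. Hence \eqref{eq:h} gives
\[ h(t)=\sum_{v\in\operatorname{Box}(\xi)}t^{\lceil\psi(v)-s\rceil}. \]
The sine in \eqref{eq:diagonal} has sign $(-1)^{\lceil\psi(v)-s\rceil}$, so that formula has $h^+$ positive and $h^-$ negative coefficients. A subspace on which $q$ is definite lifts to a finite-dimensional space of formal combinations, and \eqref{eq:diagonal} is still definite there for small $\xi$. This proves $n^\pm\leq h^\pm$.

For smooth $\Sigma$, the Chern character identifies $K_0\otimes\bC$ with the cohomology. So $\chi$ is non-degenerate, and tensoring with the canonical bundle is a unipotent operator $\omega$. By Serre duality, the sesquilinear form associated to $2q$ is $\chi\big(x,(\lambda+(-1)^n\bar\lambda\,\omega)y\big)$. Since $\lambda+(-1)^n\bar\lambda=2i^{-n}\sin\pi s\neq0$, it is non-degenerate. Thus $n^++n^-=h^++h^-$, and both inequalities are equalities.
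\end{proof}

\section{HMS for complete toric varieties: finite covers}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=X_\Sigma$. The orbifold $[X/G_\ell]$ is defined by the same fan and generators in the lattice $\frac1\ell N$. With respect to this lattice, $P$ is the Newton polytope of $W_\ell$.

By the toric Chow lemma \cite[Theorem 6.1.18]{CLS} and star subdivisions, $\Sigma$ has a projective simplicial refinement $\Sigma'$. If $\Sigma$ is projective, take $\Sigma'=\Sigma$. Let $\cA$ be the set of points at which the rays of $\Sigma'$ meet $\partial\Delta_\Sigma$. Projectivity means that suitable positive multiples of these points are the vertices of a simplicial polytope whose face fan is $\Sigma'$. This property is stable under small perturbations. If each point moves within the smallest simplex of $\partial\Delta_\Sigma$ containing it, the perturbed fan also still refines $\Sigma$.

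These simplices have their vertices in $N$. For all $\ell$ beyond some $\ell_0$, we can therefore round barycentric coordinates to multiples of $1/\ell$ and arrange that $\cA\subset\frac1\ell N$. No rounding is needed if $\Sigma'=\Sigma$. We work in the lattice $\frac1\ell N$ from now on, and take $\cA$ as the set of generators of $\Sigma'$. Then $\psi_{\Sigma'}=\psi_\Sigma$, so Corollary \ref{crepant} with $\Xi=\Sigma$ gives
\begin{equation}\label{eq:chow}
D^b\Coh([X/G_\ell])\cong D(\Sigma').
\end{equation}

Next let $\Xi$ be the single cone $N_\bR$, and choose $H$ with $\Sigma_H=\Sigma'$. For generic such $H$, the half-line $H+t$, $t\geq0$, meets the circuit hyperplanes one at a time. It yields a finite chain of projective stacky fans $\Sigma_{H+t}$, related by elementary modifications. By \eqref{eq:heights}, $f_{H+t}(v)$ is a concave piecewise linear function of $t$ with derivative $\psi_{\Sigma_{H+t}}(v)$. So $\psi$ is non-increasing along the chain. For large $t$ it equals the minimum of $\sum v_\alpha$ over all non-negative expansions of $v$. The last fan therefore has $\Delta=\conv(\cA)=P$, and its derived category is $\Fuk(W_\ell)$ by Theorem \ref{hms}.

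Theorem \ref{kawamata} now provides the embedding, and an exceptional collection generating the orthogonal. Its length is the difference of the ranks of the Grothendieck groups, namely $\ell^n(\Vol(P)-\Vol(\Delta_\Sigma))$. This vanishes exactly when $\Delta_\Sigma=P$, that is, when $-K_X$ is nef.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Triangulate the fan of $X$ without adding rays, and use the primitive vectors as generators. We obtain a toric orbifold $\pi\colon\tilde X\to X$ with the same mirror and with $R\pi_*\cO=\cO$. Pullback is fully faithful on equivariant perfect complexes, so the first assertion follows from Theorem \ref{main} for $\tilde X$. The second follows from \eqref{eq:chow} and Theorem \ref{kawamata}(1).
\end{proof}

\section{A subdivision with too many mixed cells}\label{sec:mixed}

Let $d\geq4$ be even, $m=d-1$, and $[m]=\{1,\dots,m\}$. In $\bR^d$, with basis $e_1,\dots,e_d$, put $e_0=-(e_1+\dots+e_m)$ and $p_i=e_d-e_i$ for $i\in[m]$. Define
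\[ L=\conv(0,e_1,\dots,e_m),\qquad K=\conv(0,p_1,\dots,p_m),\qquad K_\epsilon=K+[-\epsilon,\epsilon]^d, \]
and
\[ U(a,b)=\vol(aL+bK),\qquad \Phi(a,b)=\frac{a^d+b^d-(a-b)^d}{d!}. \]

\begin{defin}
A {\bf degeneration} is a rational simplicial fan $\Pi$ with support $\bR^d\times[0,\infty)$ whose cones in $\bR^d\times\{0\}$ form the fan of $\bP^m\times\bP^1$, with {\bf horizontal generators} $e_0,e_1,\dots,e_m,\pm e_d$. The other rays are spanned by vectors $(v,1)$, and the points $v$ are the {\bf vertices} of $\Pi$.

We call $\Pi$ {\bf semistable of level} $\nu$ if, for each maximal cone, the horizontal generators and the vectors $(\nu v,\nu)$ in that cone form a basis of $\bZ^d\oplus\nu\bZ$.
\end{defin}

We also view $\Pi$ as a subdivision of $\bR^d\times\{1\}$ into cells $\tau+\sigma$, where $\tau$ is a simplex and $\sigma$ is a horizontal cone. Expand a point $(x,b)$ in a cone containing it. Let $\rho(x,b)$ be the sum of the coefficients of $e_1,\dots,e_m$, and let $\rho'(x,b)$ be the sum of the coefficients of $e_0$ and $\pm e_d$. For $a,b\geq0$ set
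\begin{equation}\label{eq:V}
V_\Pi(a,b)=\vol\{x:\rho'(x,b)=0,\ \rho(x,b)\leq a\}=\sum\vol\big(b\tau+a(L\cap\sigma)\big).
\end{equation}
The sum runs over the maximal cells with $\sigma\subset\cone(e_1,\dots,e_m)$. Thus $V_\Pi$ is a homogeneous polynomial of degree $d$.

\begin{prop}\label{mixed}
For each $\epsilon>0$ there is a semistable degeneration $\Pi$, with vertices in $K_\epsilon$, such that the coefficients of $V_\Pi$ are within $\epsilon$ of those of $U-\Phi$.
\end{prop}

The cells will be indexed by edges of the cube whose vertices are the subsets of $[m]$. For an edge $E=\{J,J\cup\{j\}\}$, with $j\notin J$, let
\[ T_E(a,b)=b\,\conv(0,\,p_i:i\in J\cup\{j\})+a\,\conv(0,\,e_i:i\in[m]\setminus J). \]
The $d$ non-zero vectors appearing here form a basis of $\bZ^d$. So $T_E(a,b)$ has volume $a^{d-l}b^l/((d-l)!\,l!)$, where $l=|J|+1$ will be called the type of $E$.

\begin{lem}\label{matching}
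There is a set $\mathcal M$ of disjoint edges covering all vertices of the cube except $\emptyset$ and $[m]$. For any such set, $\sum_{E\in\mathcal M}\vol T_E(a,b)=U(a,b)-\Phi(a,b)$.
\end{lem}
\begin{proof}
Write $[0]=\emptyset$. If $J\subset[m-1]$ is not one of $[0],\dots,[m-1]$, pair it with $J\cup\{m\}$. For $0\leq i\leq m-2$, pair $[i]$ with $[i+1]$ if $i$ is odd, and pair $[i]\cup\{m\}$ with $[i+1]\cup\{m\}$ if $i$ is even. As $m$ is odd, only $\emptyset$ and $[m]$ remain.

A point of $aL+bK$ has the form $\sum r_ie_i+\sum g_ip_i$ with $r_i,g_i\geq0$, $\sum r_i\leq a$ and $\sum g_i\leq b$. Since $e_i+p_i=e_m+p_m$, we may assume that $r_ig_i=0$ for $i<m$. So the cells $T_E$ with $j=m$ cover $aL+bK$. Their interiors are disjoint, as they lie over different orthants of $\bR^{m-1}$. Among them, $c_l=\binom{m-1}{l-1}$ have type $l$.

Let $n_l$ be the number of edges of type $l$ in $\mathcal M$. Then $n_1=0$ and $c_1=1$, while $n_l+n_{l+1}=\binom ml=c_l+c_{l+1}$ for $0<l<m$. Hence $c_l-n_l=(-1)^{l-1}$ for $1\leq l\leq m$, which is the asserted identity.
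\end{proof}

The proof shows that $U$ has non-negative coefficients and that
\begin{equation}\label{eq:U}
d!\,U(1,1)=\sum_l\binom{m-1}{l-1}\binom dl\leq4^d .
\end{equation}

\begin{rem}
For $m=3$ we have $(c_l)=(1,2,1)$ and $(n_l)=(0,3,0)$. So there are three cells of the middle type, although the corresponding normalised mixed volume is two. The three edges of the cube correspond to the three tetrahedra which one removes from an octahedron to obtain Sch\"onhardt's polyhedron.
\end{rem}

\begin{proof}[Proof of Proposition \ref{mixed}]
For $J\subset[m]$ define
\begin{align*}
F_J&=\conv(0,\,p_i:i\in J)+\cone(e_i:i\in[m]\setminus J),\\
F'_J&=\conv(p_i:i\in J)+\cone(e_0,\,e_i:i\in[m]\setminus J)\qquad(J\neq\emptyset).
\end{align*}
Put $|x_-|=\sum_i\max(-x_i,0)$ for $x\in\bR^m$. The projections of the $F_J$ to $\bR^m$ subdivide $\{|x_-|\leq1\}$ according to orthants. Every line parallel to $e_0$ meets the boundary of this region exactly once, so the projections of the $F'_J$ subdivide the rest of $\bR^m$. The polyhedra themselves form the graph of $\min(|x_-|,1)$. Therefore the cells $F_J\pm\bR_{\geq0}e_d$ and $F'_J\pm\bR_{\geq0}e_d$ define a degeneration.

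We modify it once for each edge $E=\{J,J\cup\{j\}\}$ of $\mathcal M$. Let $I=[m]\setminus(J\cup\{j\})$. Choose a rational point
\[ q=g_jp_j+\sum_{i\in J}g_ip_i+\sum_{i\in I}r_ie_i \]
in the relative interior of $F_{J\cup\{j\}}$ and close to $p_j$. All its coefficients are positive, as is $g_0=1-g_j-\sum_{i\in J}g_i$. Take the star subdivision at $(q,1)$. Let $\cG$ consist of the $d$ vectors $(0,1)$, $(p_i,1)$ for $i\in J$, $(e_i,0)$ for $i\in I$, and $(e_d,0)$. Both $\cG\cup\{(q,1)\}$ and $\cG\cup\{(e_j,0)\}$ span maximal cones of the new fan, and
\[ (q,1)+g_j(e_j,0)=(g_0+g_j)(0,1)+\sum_{i\in J}g_i(p_i,1)+\sum_{i\in I}r_i(e_i,0)+g_j(e_d,0). \]
Every element of $\cG$ has a positive coefficient on the right. We may therefore replace these two cones by the $d$ cones spanned by $(q,1)$, $(e_j,0)$ and all but one element of $\cG$. This changes neither the boundary of their union nor the horizontal cones.

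The only maximal cells affected are among those containing $F_J$ or $F_{J\cup\{j\}}$. Since the edges of $\mathcal M$ are disjoint, all these modifications can be made independently. In the resulting degeneration $\Pi_1$, the only maximal cells which involve neither $e_d$ nor $-e_d$ are
\[ \conv(0,\,q,\,p_i:i\in J)+\cone(e_i:i\in[m]\setminus J), \]
one for each $E\in\mathcal M$. As each $q$ tends to its $p_j$, the vertices of $\Pi_1$ approach $K$, and $V_{\Pi_1}$ tends to $U-\Phi$ by Lemma \ref{matching}.

Fix $\Pi_1$ close to this limit, and denote its functions by $\rho_1,\rho_1'$. For any $\eta>0$, Lemma \ref{semistable} gives a semistable refinement $\Pi$ with $\rho_1(v,1)+\rho_1'(v,1)\leq\eta$ at all its vertices. These vertices lie within $\eta$, in the sup norm, of the convex hull of the vertices of $\Pi_1$. By linearity on the cones of $\Pi$,
\[ 0\leq\rho_1(x,b)-\rho(x,b)\leq b\eta,\qquad 0\leq\rho_1'(x,b)-\rho'(x,b)\leq b\eta. \]
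So the set in \eqref{eq:V} contains the corresponding set for $\Pi_1$ and lies in the compact set $\{\rho_1'\leq b\eta,\ \rho_1\leq a+b\eta\}$. As $\eta\to0$, it follows that $V_\Pi\to V_{\Pi_1}$ pointwise, and hence coefficientwise.
\end{proof}

\section{HMS for complete toric varieties: the counterexample}\label{sec:counter}

Let $n$ be a large even integer. Choose $d\equiv n\pmod 4$ with $|d-4\log_2n|\leq2$, let $r$ be the even integer with $\sqrt d\leq r<\sqrt d+2$, and define $k$ by
\[ n=d+2(r+k). \]
Then $k$ is even and comparable to $2^{d/4}$. In particular, as $n\to\infty$,
\begin{equation}\label{eq:parameters}
d^2/k=o(4^{-r}),\qquad k^2=o(2^d4^{-r}),\qquad n+1\leq3k,\qquad 2^{2^{r-1}}\geq24^d .
\end{equation}
All constants implied by $O(\cdot)$ below are absolute.

\subsection{Moments of a smooth fan}
Let $\Gamma$ be a smooth complete fan, or the product of such a fan with the half-line $\bR_{\geq0}$. Suppose that it has dimension $D$ and $\kappa$ maximal cones. For functions $g_1,\dots,g_j$ which are linear on its cones, set
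\[ \langle g_1\cdots g_j\rangle_\Gamma(t)=(1-t)^{D+j}\sum_y g_1(y)\cdots g_j(y)\,t^{\psi_\Gamma(y)}, \]
where $y$ runs over the lattice points of the support. We extend this notation linearly to homogeneous polynomials in such functions.

\begin{lem}\label{moments}
The expression $\langle g_1\cdots g_j\rangle_\Gamma$ is a polynomial in $t$. If $|g_i|\leq M_i$ on the generators, then
\begin{equation}\label{eq:crude}
|\langle g_1\cdots g_j\rangle_\Gamma(\pm1)|\leq\kappa\,(D+j)^jM_1\cdots M_j .
\end{equation}
Moreover, for suitable signs independent of $g$,
\begin{equation}\label{eq:tanh}
\sum_j\langle g^j\rangle_\Gamma(-1)\frac{z^j}{j!}=\sum_\sigma\pm\prod_{f\in\sigma}\big(1\pm\tanh(g(f)z)\big),
\end{equation}
where $\sigma$ runs over the maximal cones and $f$ over their generators.
\end{lem}
\begin{proof}
Assign each lattice point to the maximal cone which it enters when displaced slightly in a fixed generic direction of the support. The points assigned to $\sigma$ are the $\sum_{f\in\sigma}y_ff$ with integers $y_f\geq\iota_{\sigma,f}$, for certain $\iota_{\sigma,f}\in\{0,1\}$. Writing $q_c=te^{(1-t)cz}$, we get
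\[ \sum_j\langle g^j\rangle_\Gamma(t)\frac{z^j}{j!}=\sum_\sigma\prod_{f\in\sigma}q_{g(f)}^{\iota_{\sigma,f}}\,\frac{1-t}{1-q_{g(f)}} . \]
The power series $(1-q_c)/(1-t)$ in $z$ has constant term $1$ and coefficients polynomial in $t$, so the same holds for its inverse. At $t=1$ each factor above becomes $(1-g(f)z)^{-1}$. At $t=-1$ it becomes $1-\tanh(g(f)z)$ or $-1-\tanh(g(f)z)$. This proves \eqref{eq:tanh}.

Now substitute $\sum g_iz_i$ for $gz$ and take the coefficient of $z_1\cdots z_j$, which is $\langle g_1\cdots g_j\rangle_\Gamma$. The Taylor coefficients of $\tanh$ have absolute value at most $1$. So at $t=\pm1$ the series is dominated coefficientwise by $\kappa(1-\sum M_iz_i)^{-D}$, which gives \eqref{eq:crude}.
\end{proof}

\subsection{The base}
The next result is proved in Appendix \ref{ap:sylvester}.

\begin{prop}\label{sylvester}
For every large even $r$ there are a smooth complete fan $F$ in $\bZ^r$ with $\Delta_F$ convex, an integer $A\geq2^{2^{r-1}}$, an integral linear function $u$, and a generator $w$, such that
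\[ 0\leq1+u\leq A\ \text{ on }\Delta_F,\qquad 1+u(w)=A,\qquad h_F(1)=A,\qquad|h_F(-1)|\geq2^{-r}A. \]
\end{prop}

In particular $F$ has $A$ maximal cones. Let $\zeta_0,\dots,\zeta_k\in\bZ^k$ be the generators of the fan of $\bP^k$, and put $w_i=(w,\zeta_i)\in\bZ^{r+k}$. Let $B$ be the fan whose cones are spanned by a cone of $F$ and a proper subset of $\{w_0,\dots,w_k\}$. This is the fan of an $X_F$-bundle over $\bP^k$. It is smooth and complete, with $(k+1)A$ maximal cones.

We have $\sum w_i=(k+1)w$, and $\psi_F$ is convex. So any non-negative combination of generators can be rewritten as one supported on a cone of $B$ without increasing the sum of the coefficients. Hence $\psi_B$ is convex. Extend $u$ by projection to $\bZ^r$, and set
\[ \varphi=\psi_B+u,\qquad \mu_j=\langle\varphi^j\rangle_B . \]
On generators, $\varphi$ takes integer values in $[0,A]$, and $\varphi(w_i)=A$.

\begin{lem}\label{mu}
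For $0\leq j\leq d$ we have $\mu_j(1)=O\big(kA(Ak)^j\big)$ and
\[ \mu_j(-1)=(Ak)^j\Big(\frac{1+(-1)^j}2\,h_F(-1)+O(Ad^2/k)\Big). \]
\end{lem}
\begin{proof}
The first estimate follows from \eqref{eq:crude}, since $(k+2d)^j=O(k^j)$.

Every lattice point is uniquely $y+\sum c_iw_i$, with $y\in\bZ^r$ and integers $c_i$ satisfying $\min c_i=0$. So $\sum_j\mu_jz^j/j!$ is the corresponding series for $F$ multiplied by $(1-t)^k(1-q_A^{k+1})/(1-q_A)^{k+1}$. Put $x=Az$. As $k$ is even, the value of this factor at $t=-1$ is
\[ \frac{2^k(1+e^{2(k+1)x})}{(1+e^{2x})^{k+1}}=\frac{(1+\tanh x)^{k+1}+(1-\tanh x)^{k+1}}2 . \]
By \eqref{eq:tanh}, $\sum_j\mu_j(-1)z^j/j!$ is therefore the average over $\eta=\pm1$ of
\[ \sum_{\sigma}\pm(1+\eta\tanh x)^{k+1}\prod_{f\in\sigma}\big(1\pm\tanh(\varphi(f)x/A)\big), \]
where $\sigma$ runs over the $A$ maximal cones of $F$. The outer signs add up to $h_F(-1)$.

Apart from its outer sign, each summand differs from $(1+\eta x)^{k+1}$ by a series dominated coefficientwise by $(1-x)^{-(k+1+r)}-(1+x)^{k+1}$. For $j\leq d$, the coefficient of $x^j/j!$ in each of these last two series lies between $(k-d)^j$ and $(k+2d)^j$, so it is $k^j(1+O(d^2/k))$. The second estimate follows.
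\end{proof}

\subsection{The total space}
Fix a rational $\epsilon>0$ and a degeneration $\Pi$ as in Proposition \ref{mixed}, of level $\nu$. Let $R$ be a positive multiple of $\nu$ such that $R\epsilon$ is an integer. For $y=(y_1,y_2)\in\bR^{r+k}\times\bR^{r+k}$, write
\[ |y|=\psi_B(y_1)+\psi_B(y_2),\qquad \varphi_1=\varphi(y_1),\qquad\varphi_2=\varphi(y_2). \]

\begin{lem}\label{total}
There is a smooth complete fan $\Sigma$ in $\bZ^n=\bZ^d\oplus\bZ^{2(r+k)}$ with
\begin{equation}\label{eq:psi}
\psi_\Sigma(x,y)=|y|+\rho'(x,R\varphi_2)+\max\big(\rho(x,R\varphi_2)-R\varphi_1,\,0\big).
\end{equation}
\end{lem}
\begin{proof}
Start with the complete fan consisting of the cones
\[ C(\beta,\gamma)=\{(x,y):y\in\beta,\ (x,R\varphi_2)\in\gamma\},\qquad\beta\in B\times B,\ \gamma\in\Pi. \]
Let $y_f$ be the coefficient in $y$ of the generator $f$ of $B\times B$. Let $s_v$ and $t_e$ be the coefficients in $(x,R\varphi_2)$ of $(\nu v,\nu)$ and of the horizontal generator $e$. These are continuous functions, linear on each $C(\beta,\gamma)$. There are integers $a_f,b_f\geq0$ with
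\[ R\varphi_1=\sum_f a_fy_f,\qquad \sum_v s_v=R\varphi_2/\nu=\sum_fb_fy_f . \]

Order the generators $f$ and the vertices $v$. List the functions $y_f$ in order, repeating each $a_f$ times, and call the partial sums of this list, including $0$, the $a$-marks. Define the $b$-marks in the same way. Put $S_v=\sum_{v'\leq v}s_{v'}$, and $T_i=t_{e_1}+\dots+t_{e_i}$ for $i\in[m]$. Cut every $C(\beta,\gamma)$ along the hyperplanes where some $S_v$ equals a $b$-mark or some $T_i$ equals an $a$-mark. All these functions are globally defined, so the result is a fan.

Let $C\subset C(\beta,\gamma)$ be one of its maximal cones, with $\beta$ and $\gamma$ maximal. By semistability, the following functions form a basis of the dual lattice:
\begin{itemize}
\item the $y_f$ with $f\in\beta$;
\item the $S_v$ for all vertices of $\gamma$ but the last;
\item the $T_i$ with $e_i\in\gamma$ and $i\in[m]$;
\item the $t_e$ for the other horizontal generators of $\gamma$.
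\end{itemize}
On $C$, each of these $S_v$ lies between two consecutive marks, whose difference is some $y_f$ with $f\in\beta$. The same holds for each $T_i$, unless it lies above the last mark $R\varphi_1$. Subtracting from each $S_v$ and $T_i$ the mark just below it gives a new basis of the dual lattice.

In these coordinates $C$ is a product of cones of three kinds. For each $f\in\beta$ there is a factor given by $y_f\geq0$, inequalities $0\leq z\leq y_f$, and inequalities $z\leq z'$ for successive partial sums lying between the same two marks. There may be a factor $0\leq z_1\leq\dots\leq z_l$, coming from the $T_i$ above the last mark. Finally there are half-lines $t_e\geq0$. The right side of \eqref{eq:psi} is the sum of the largest coordinates of the factors, and is linear on $C$.

By decomposing a point according to the level sets of its coordinates, we see that each factor is spanned by vectors with entries $0$ and $1$. On the primitive generators of $C$, therefore, the right side of \eqref{eq:psi} equals $1$, and each linear form defining $C$ equals $0$ or $1$.

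Now order all rays and take the pulling triangulation: inductively, triangulate a cone by joining its first generator to the triangulations of the facets which do not contain it. Such a facet is cut out by an integral form which equals $1$ on that generator. By induction on dimension, all the resulting cones are smooth. No rays were added, so \eqref{eq:psi} holds.
\end{proof}

The variety of Theorem \ref{counter} will be $X_\Sigma$, for small $\epsilon$ and large $R$. We bound its Newton polytope by
\[ Q=\big\{(x,y):\ |y|\leq1,\ \ x\in R(1+u(y_1))L+R(1+u(y_2))K_\epsilon\big\}. \]
The set $\{|y|\leq1\}$ is a convex lattice polytope on which the two coefficients are affine and non-negative. So $Q$ is the convex hull of its fibres over the vertices, and it is a lattice polytope.

\begin{lem}\label{contain}
The polytope $P=\conv(\Delta_\Sigma)$ is contained in $Q$.
\end{lem}
\begin{proof}
Let $\psi_\Sigma(x,y)\leq1$ and $c=1-|y|$. By \eqref{eq:psi}, $x\in R\varphi_1L+R\varphi_2K_\epsilon+c[-1,1]^d$. We have $\varphi_i+c\leq1+u(y_i)$, $0\in L$ and $[-1,1]^d\subset RK_\epsilon$. Hence $(x,y)\in Q$.
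\end{proof}

\subsection{Counting lattice points}
Let $\Gamma=B\times B\times\bR_{\geq0}$, with coordinates $(y_1,y_2,c)$. It has dimension $n+1-d$ and $(k+1)^2A^2$ maximal cones. The functions
\[ \delta_1=\psi_B(y_2)+c,\qquad\delta_2=\psi_B(y_1)+c \]
take only the values $0$ and $1$ on its generators. Define
\[ \Theta_0=\langle\Phi(\varphi_1,\varphi_2)\rangle_\Gamma,\qquad\Theta_1=\langle U(\varphi_1+\delta_1,\varphi_2+\delta_2)-U(\varphi_1,\varphi_2)\rangle_\Gamma . \]

\begin{lem}\label{limit}
For fixed $n$, $\ \lim_{\epsilon\to0}\lim_{R\to\infty}R^{-d}(h_Q-h_\Sigma)=\Theta_0+\Theta_1$ coefficientwise.
\end{lem}
\begin{proof}
We use McMullen's theorem \cite{McM}: for lattice polytopes $P_i\subset\bR^d$, the number of lattice points of $\sum n_iP_i$ is a polynomial of degree at most $d$ in the integers $n_i\geq0$, whose degree $d$ part is $\vol(\sum n_iP_i)$.

Consider the fibres of $jQ$ and $j\Delta_\Sigma$ over a lattice point $y$, and put $c=j-|y|$. Then $j+u(y_i)=\varphi_i+\delta_i$, so
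\begin{align*}
h_Q(t)&=(1-t)^{n+1}\sum_{y,\,c\geq0}t^{|y|+c}\,E_Q\big(R(\varphi_1+\delta_1),R(\varphi_2+\delta_2)\big),\\
h_\Sigma(t)&=(1-t)^{n+1}\sum_{y,\,c\geq0}t^{|y|+c}\,E_\Sigma(R\varphi_1,R\varphi_2,c).
\end{align*}
Here $E_Q(a,b)$ counts the lattice points of $aL+bK_\epsilon$, and $E_\Sigma(a,b,c)$ counts the $x\in\bZ^d$ with $\rho'(x,b)+\max(\rho(x,b)-a,0)\leq c$.

For the arguments which occur, $E_Q$ is a polynomial whose degree $d$ part is $U_\epsilon(a,b)=\vol(aL+bK_\epsilon)$. To treat $E_\Sigma$, write the indicator function of the closed half-space as $\sum(-1)^{\operatorname{codim}\gamma}1_\gamma$, summed over the non-horizontal cones $\gamma$ of $\Pi$. If $\gamma$ corresponds to the cell $\tau+\sigma$, the points counted in $\gamma$ are the lattice points of
\[ b\tau+a(L\cap\sigma)+c\,\conv(0,\text{ generators of }\sigma). \]
So $E_\Sigma$ is a polynomial of degree at most $d$, and its degree $d$ part at $c=0$ is $V_\Pi(a,b)$.

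A monomial of degree $l\leq d$ in $\varphi_1,\varphi_2,\delta_1,\delta_2,c$ contributes $(1-t)^{d-l}$ times its bracket, which is a polynomial in $t$ independent of $R$. Collecting the terms with a factor $R^d$, we find that
\[ \lim_{R\to\infty}R^{-d}(h_Q-h_\Sigma)=\langle U_\epsilon(\varphi_1+\delta_1,\varphi_2+\delta_2)-V_\Pi(\varphi_1,\varphi_2)\rangle_\Gamma . \]
As $\epsilon\to0$ we have $U_\epsilon\to U$ and $V_\Pi\to U-\Phi$.
\end{proof}

\begin{prop}\label{violation}
Let $n$ be large, $\epsilon$ sufficiently small in terms of $n$, and $R$ sufficiently large in terms of $\Pi$. Then $h_\Sigma^+>h_P^+$ or $h_\Sigma^->h_P^-$.
\end{prop}
\begin{proof}
Put $Z=A^2(Ak)^d/d!$. We estimate $\Theta_1$ first. Each monomial in its definition contains $\delta_1$ or $\delta_2$. The coefficients are non-negative, with sum at most $U(2,2)\leq8^d/d!$ by \eqref{eq:U}. From \eqref{eq:crude} and \eqref{eq:parameters},
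\[ |\Theta_1(\pm1)|\leq\frac{8^d}{d!}\,(k+1)^2A^2\,(3k)^dA^{d-1}\leq(k+1)^2Z . \]

Next, $\langle\varphi_1^i\varphi_2^j\rangle_\Gamma=\mu_i\mu_j$. As $d$ is even, the polynomial $\langle(\varphi_1-\varphi_2)^d\rangle_\Gamma$ is non-negative for $0<t<1$, and hence at $t=1$. By Lemma \ref{mu},
\[ \Theta_0(1)\leq\frac{2\mu_0(1)\mu_d(1)}{d!}=O(k^2Z). \]
The same lemma, with $|h_F(-1)|\leq A$, gives
\begin{align*}
\Theta_0(-1)&=-\frac1{d!}\sum_{j=1}^{d-1}(-1)^j\binom dj\mu_j(-1)\mu_{d-j}(-1)\\
&=-Z\Big((2^{d-1}-2)\frac{h_F(-1)^2}{A^2}+O(2^dd^2/k)\Big).
\end{align*}
Since $h_F(-1)^2\geq4^{-r}A^2$, it follows from \eqref{eq:parameters} that $\Theta=\Theta_0+\Theta_1$ satisfies
\[ |\Theta(-1)|\geq\big(\tfrac12-o(1)\big)2^d4^{-r}Z,\qquad\Theta(1)\leq o(1)\,2^d4^{-r}Z . \]

Fix $n$ so large that $|\Theta(-1)|>\Theta(1)$. By Lemma \ref{limit}, $h_Q-h_\Sigma$ satisfies the same strict inequality for small $\epsilon$ and large $R$. This says that $h_Q^+<h_\Sigma^+$ or $h_Q^-<h_\Sigma^-$. Finally, $h_P^\pm\leq h_Q^\pm$ by Lemma \ref{contain} and Stanley's theorem.
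\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $X=X_\Sigma$ as in Proposition \ref{violation}. By Theorem \ref{hms}, $\Fuk(W)\cong D(\Sigma_P)$, and $h_{\Sigma_P}=h_P$. Proposition \ref{signature} shows that no homomorphism of Grothendieck groups preserves the Euler pairing. Line bundles generate $D^b\Coh(X)$, as one sees from finite graded free resolutions over the Cox ring. A fully faithful $A_\infty$ functor on line bundles would therefore extend to $D^b\Coh(X)$ and induce such a homomorphism.
\end{proof}

\appendix

\section{Semistable refinements}\label{ap:semistable}

We need toric semistable reduction with control on the position of the new vertices.

\begin{lem}\label{semistable}
Let $\Pi$ be a degeneration, with functions $\rho$ and $\rho'$, and let $\eta>0$. There is a semistable degeneration refining $\Pi$ whose vertices all satisfy $\rho(v,1)+\rho'(v,1)\leq\eta$.
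\end{lem}
\begin{proof}
Write $\theta=\rho+\rho'$ and $\Lambda_\nu=\bZ^d\oplus\nu\bZ$. A triangulation of the complex of bounded cells induces a refinement of a degeneration, obtained by subdividing the factor $\tau$ in each cell $\tau+\sigma$. This does not increase the maximum of $\theta(v,1)$ over the vertices.

Choose $\nu_0$ such that all vertices lie in $\nu_0^{-1}\bZ^d$, and let $M$ bound the multiplicities of the maximal cones with respect to $\Lambda_{\nu_0}$. Let $\nu_1=l\nu_0$. Order the vertices and take the standard $l$-fold edgewise subdivision of the bounded complex. The edges of a top-dimensional small simplex in $\tau$ generate $1/l$ times the lattice generated by the edges of $\tau$. So the new maximal cones have multiplicity at most $M$ with respect to $\Lambda_{\nu_1}$, whatever $l$ is.

Resolve this fan with respect to $\Lambda_{\nu_1}$ by the usual algorithm. Each step is a star subdivision at a primitive vector $y=\sum c_iy_i$, where the $y_i$ are the primitive generators of a cone and $0\leq c_i<1$. It replaces each maximal cone containing $y$ by cones of strictly smaller multiplicity. Let $\hgt$ denote the last coordinate divided by $\nu_1$. The horizontal cones are smooth, so $\hgt(y)\geq1$, and they are never subdivided. If $\theta\leq C\hgt$ on the non-horizontal generators of a maximal cone containing $y$, then
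\[ \theta(y)\leq C\hgt(y)+d\leq(C+d)\hgt(y). \]
Initially we may take $C=0$, and each final cone arises from an initial one through fewer than $M$ subdivisions. Hence all vertices satisfy $\theta(v,1)\leq dM/\nu_1$, which is at most $\eta$ for large $l$.

By the theorem of Knudsen, Mumford and Waterman \cite[Chapter III]{KKMS}, there are a multiple $\nu$ of $\nu_1$ and a triangulation of the new bounded complex into simplices which are unimodular for $\nu^{-1}\bZ^d$. Let $\tau+\sigma$ be a maximal cell of the resolved fan. Then $\Lambda_{\nu_1}$ is the direct sum of its intersection with the span of $\tau\times\{1\}$ and the lattice spanned by the generators of $\sigma$. The second summand lies in $\Lambda_\nu$, so $\Lambda_\nu$ splits in the same way. The vectors $(\nu v,\nu)$, for the vertices $v$ of a top-dimensional unimodular simplex in $\tau$, form a basis of its first summand. The induced refinement is therefore semistable of level $\nu$.
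\end{proof}

\section{Sylvester simplices}\label{ap:sylvester}

We prove Proposition \ref{sylvester}. Sylvester's sequence is defined by $s_1=2$ and $s_{r+1}=A_r+1$, where $A_r=s_1\cdots s_r$. It satisfies $\sum_{i=1}^r1/s_i=1-1/A_r$ and $A_r\geq2^{2^{r-1}}$. Write $A=A_r$ and consider the simplex
\[ S_r=\{x\in\bR^r:x_0,x_1,\dots,x_r\geq0\},\qquad\text{where } x_0=A\Big(1-\sum_{i=1}^r\frac{x_i}{s_i}\Big). \]
Its normalised volume is $A$. The integral affine functions $x_0,\dots,x_r$ all equal $1$ at the point $o=(1,\dots,1)$. The maximum of $x_0$ on $S_r$ is $A$, attained at the vertex $0$.

\subsection{The fan}
Unimodular triangulations of simplices built from Sylvester's sequence are constructed in \cite{Si,CCJP}. We recall the argument, which rests on the chimney construction of \cite{HPPS}.

The case $S_1=[0,2]$ is clear. Suppose that $S_r$ is triangulated unimodularly. The simplex $S_{r+1}$ is the union of the chimney $\{(x,x'):x\in S_r,\ 0\leq x'\leq x_0\}$ and the pyramid with apex $(0,A+1)$ over its roof $x'=x_0$. Subdivide the chimney into the preimages of the simplices of $S_r$, and refine this to a triangulation using all lattice points. A maximal simplex then consists of a vertical unit edge over one vertex of a unimodular simplex and one point over each other vertex, so it is unimodular. The apex is at lattice distance one from the roof, so coning extends the triangulation to $S_{r+1}$.

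Move $o$ to the origin, and let $F$ be the fan over the induced triangulation of $\partial S_r$. It is smooth, because every facet is at lattice distance one from $o$. Take $u=x_0-1$, and let $w$ be the vertex where $x_0=A$. All assertions of Proposition \ref{sylvester} are now clear except the bound on $h_F(-1)$.

\subsection{The value at $-1$}
Put $s_0=A$, so that $\sum_{i=0}^r1/s_i=1$. Lattice points of $jS_r$ correspond to solutions of $\sum_{i=0}^rx_i/s_i=j$ in non-negative integers. Therefore
\[ h_F(t)=\frac{(1-t)^{r+1}}A\sum_{\tau^A=t}\ \prod_{i=0}^r\frac1{1-\tau^{A/s_i}} . \]
For $t=-1$ the roots are $\tau=e^{\pi\sqrt{-1}j/A}$ with $j$ odd and $|j|<A$. The product then equals
\[ \Big(\frac{\sqrt{-1}}2\Big)^{r+1}(-\sqrt{-1})^{j}\ \prod_{i=0}^r\frac1{\sin(\pi j/2s_i)} . \]
As $r$ is even, the terms for $j$ and $-j$ agree. Thus
\[ |h_F(-1)|=\frac2A\Big|\sum_{\substack{0<j<A\\ j\text{ odd}}}\pm m_j\Big|,\qquad m_j=\prod_{i=0}^r\frac1{|\sin(\pi j/2s_i)|}, \]
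and $m_1\geq(2/\pi)^{r+1}A^2$.

We show that the first term dominates. If $j$ is odd and $\delta\in[1,s]$ is its distance from $2s\bZ$, then
\[ \frac{\sin(\pi/2s)}{|\sin(\pi j/2s)|}\leq\min\Big(1,\frac\pi{2\delta}\Big). \]
Use the second bound for $s_0$ and $s_r$, and the first for the other $s_i$. This gives $m_j/m_1\leq\pi^2/(4j\delta_j)$, where $\delta_j$ is the distance from $j$ to $2s_r\bZ$.

For $j\leq s_r$ we have $\delta_j=j$. For $s_r<j<A$, let $2ls_r$ be a nearest multiple of $2s_r$. Then $1\leq l\leq s_r$ and $j\geq ls_r$, and each pair $(l,\delta_j)$ occurs at most twice. Hence
\[ \sum_{\substack{3\leq j<A\\ j\text{ odd}}}\frac{m_j}{m_1}\leq\frac{\pi^2}4\Big(\frac{\pi^2}8-1\Big)+\frac{\pi^2(1+\log s_r)^2}{2s_r}. \]
The first term is less than $0.58$ and the second tends to zero. For large even $r$ the sum is less than $2/3$, and so
\[ |h_F(-1)|\geq\frac23\Big(\frac2\pi\Big)^{r+1}A\geq2^{-r}A . \]
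This completes the proof of Proposition \ref{sylvester}. \qed

\end{document}
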